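# Formality and lower central series of the boundary manifold of an arrangement

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cohen and Suciu showed that the boundary manifold $M$ of a complex line arrangement is formal only for pencils and near-pencils. We extend this theorem to all dimensions: the boundary manifold of an arrangement in $\mathbb{CP}^m$ is formal if and only if the arrangement is reducible. For an irreducible line arrangement, we show that $M$ has no finite-dimensional model at all, whereas such a model always exists when $m\ge3$. For line arrangements, we also express the lower central series, Chen, and holonomy ranks of $\pi_1(M)$ through those of the complement. It follows that $\pi_1(M)$ is graded-formal exactly when the Orlik–Solomon algebra is Koszul.

## 1 Introduction

### 1.1 The boundary manifold

Let $\mathcal A$ be a nonempty arrangement of hyperplanes in $\mathbb{CP}^m$, $m\ge2$, with complement $X$. Its *boundary manifold* $M$ is the boundary of a regular neighborhood of the union of the hyperplanes. Thus $X$ is the interior of a compact manifold bounded by $M$. Write $G=\pi_1(M)$, $\pi=\pi_1(X)$, and $A=H^*(X)$ for the Orlik–Solomon algebra.

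The complement is always formal, and $H^*(M;\mathbb Z)$ is the square-zero extension of $A$ by its shifted dual [CS06, Theorem 4.2]. Nevertheless, Cohen and Suciu [CS08, Theorem 9.7] proved that, for $m=2$, the manifold $M$ is formal if and only if $\mathcal A$ is a pencil or a near-pencil. In this paper we remove the restriction on $m$, strengthen the conclusion for $m=2$, and compute how far $G$ is from being $1$-formal.

### 1.2 Formality

Call $\mathcal A$ *reducible* if, in suitable coordinates, its defining polynomial is $Q_1(x_0,\dots,x_r)\,Q_2(x_{r+1},\dots,x_m)$ with $0\le r<m$. One factor may be constant. The reducible line arrangements are the pencils and near-pencils. In Theorem 7.6 we prove that, for every $m\ge2$,
$$M\text{ is formal}\iff M\text{ is }(m-1)\text{-formal}\iff \mathcal A\text{ is reducible}.\tag{1}$$
In the irreducible case, formality fails over every field. When $m=2$, an explicit triple Massey product detects this.

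### 1.3 Finite models and jumping loci

Many non-formal spaces, such as non-toral nilmanifolds, still have a finite-dimensional commutative differential graded algebra (cdga) as a model. In Section 6 we show that, over $\mathbb C$,
$$M\text{ has a finite-dimensional model}\iff m\ge3\text{ or }\mathcal A\text{ is reducible}.\tag{2}$$
In fact, for an irreducible line arrangement, the Malcev Lie algebra of $G$ is not the completion of any finitely generated Lie algebra.

Suciu [Su22] found $3$-manifolds without finite models by means of the Budur–Wang obstruction [BW]. That obstruction requires the components through $1$ of the characteristic varieties $V^1_d$ to be subtori. In Section 5 we determine $V^1_d(M)$ for all $d$; the case $d>1$ was left open in [CS08, §8.2]. The answer shows that this obstruction cannot prove (2). Like Budur and Wang, we use the transcendence of the exponential, but we apply it to moduli of the Alexander invariant rather than to its support.

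### 1.4 Graded Lie algebras

Let $\mathcal A$ be an arrangement of $n+1$ lines, not a pencil, and put $g=b_2(X)$. For a group $H$, let $\phi_j(H)$ be the rank of the lower central series quotient $\operatorname{gr}_jH$. Set
$$\Phi_H(t)=\prod_{j\ge1}(1-t^j)^{\phi_j(H)},\qquad \Theta_H(t)=\sum_{j\ge2}\phi_j(H/H'')\,t^j .$$
Define $\bar\Phi_G$ in the same way as $\Phi_G$, using the holonomy Lie algebra of $M$. Finding $\Phi_G$ and $\bar\Phi_G$ is a problem left open in [CS08, §9.2]. In Sections 3 and 4 we prove
$$\Phi_G=(1-t)\,\Phi_\pi-(g-1)\,t\,(1-t^2),\tag{3}$$
$$\bar\Phi_G=\Phi_\pi-gt+nt^2-t^3,\tag{4}$$
$$1-\Theta_G=\frac{1-\Theta_\pi}{(1-t)^{g-1}}-\frac{(g-1)\,t\,(1+t)}{(1-t)^{n+g-1}}.\tag{5}$$
Formula (3) has a version over every field, which locates the first $p$-torsion in $\operatorname{gr}G$. We also determine the Lie algebra $\operatorname{gr}G\otimes\mathbb Q$ itself. According to [Su01], Westlund's thesis [We] contains related work on the Chen groups of $G$; we have not seen that work.

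Following Suciu and Wang [SW], $1$-formality is the conjunction of two properties. A group is *filtered-formal* if its Malcev Lie algebra is the completion of its rational associated graded Lie algebra. It is *graded-formal* if the latter equals the holonomy Lie algebra. Our results decide both: $G$ is filtered-formal exactly when $\mathcal A$ is reducible, and graded-formal exactly when $A$ is Koszul.

## 2 Fundamental group of the boundary

Unless stated otherwise, $\mathcal A=\{\ell_0,\dots,\ell_n\}$ is a line arrangement which is not a pencil, and $\Bbbk$ is a field. This section fixes notation for the graph manifold structure of $M$, as described in [CS08, §§2–3].

### 2.1 The graph of groups

The vertices of the graph $\Gamma$ are the lines and the points of multiplicity at least $3$. Each such point is joined to the lines through it, and two lines are joined if they meet in a double point. We identify a vertex with the set of indices of the lines containing it.

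Let $m_v$ be the degree of $v$. Put $\kappa_v=-1$ if $v$ is a point, and $\kappa_v=1-p$ if $v$ is a line through $p$ point vertices. The graph is connected, all degrees are at least $2$, and $b_1(\Gamma)=g$. Fix a maximal tree $T$ and an orientation of the edges.

By Westlund's theorem [CS08, Theorem 3.2], $G$ is generated by elements $z_v$ and $\gamma_{vw}$ (for $v\sim w$), where $\gamma_{wv}=\gamma_{vw}^{-1}$ and $\gamma_{vw}=1$ on $T$. With $z_{vw}=\gamma_{vw}z_w\gamma_{vw}^{-1}$, the relations are
$$[z_v,z_{vw}]=1,\qquad z_v^{\kappa_v}\prod_{w\sim v}z_{vw}=1,\tag{6}$$
the product being taken in a fixed order.

Thus $G$ is the fundamental group of a graph of groups. The vertex group $G_v\cong\mathbb Z\times F_{m_v-1}$ has generators $z_v,z_{vw}$ and relations (6). For $e=vw$, the edge group $G_e=\mathbb Z^2$ has embeddings $\theta_v$ and $\theta_w$, which send its basis to $(z_v,z_{vw})$ and $(z_{wv},z_w)$.

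Let $E=H_1(X;\Bbbk)=\langle x_0,\dots,x_n\rangle/(\sum x_i)$, and put $x_v=\sum_{i\in v}x_i$. Equivalently, $E$ is spanned by the $x_v$, subject to
$$\kappa_vx_v+\sum_{w\sim v}x_w=0 .\tag{7}$$
The group $G^{\rm ab}$ is free abelian, $H_1(G;\Bbbk)=E\oplus\Bbbk^g$, and $z_v$ has class $x_v$.

Let $E_e$ be the span of $x_v,x_w$, and let $E_v$ be the span of $x_v$ and all $x_w$ with $w\sim v$. A partition of $\{0,\dots,n\}$ into $r+1$ blocks spans an $r$-dimensional subspace of $E$. Hence $\dim E_e=2$ and $\dim E_v=m_v$, so that $E_e=H_1(G_e;\Bbbk)$ and $E_v=H_1(G_v;\Bbbk)$.

### 2.2 Cocycles

Let $N$ be a $G$-module. By the presentation, a $1$-cocycle $\delta\colon G\to N$ amounts to cocycles $\delta_v\colon G_v\to N$ and elements $n_{vw}=\delta(\gamma_{vw})$, vanishing on $T$, such that $n_{wv}=-\gamma_{wv}n_{vw}$ and
$$\delta_v(\theta_vc)=\gamma_{vw}\,\delta_w(\theta_wc)+(1-\theta_vc)\,n_{vw}\qquad(c\in G_e).\tag{8}$$
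It is convenient to drop the vanishing on $T$. Then $H^1(G;N)$ is the group of solutions of (8), modulo the *trivial* solutions
$$\delta_v(c)=(c-1)f_v,\qquad n_{vw}=\gamma_{vw}f_w-f_v\qquad(f_v\in N).\tag{9}$$
Indeed, adding a trivial solution makes $n$ vanish on $T$, and the trivial solutions with that property are the coboundaries.

## 3 The associated graded Lie algebra

The idea of this section is to compare two filtrations of the augmentation ideal of $G$. They differ only in the degree given to the elements $\gamma_e-1$.

### 3.1 A graded module attached to the graph

The holonomy Lie algebra $\mathfrak h$ of $X$ is generated by $E$, with relations $[x_v,x_w]=0$ for $v\sim w$. Over $\mathbb Q$ it equals $\operatorname{gr}\pi\otimes\mathbb Q$ [Ko]. Let $U$ be its enveloping algebra, with augmentation ideal $U_+$.

We define three kinds of graded left $U$-modules.

- $\Omega_v$ is generated by symbols $d_vx$ of degree $1$, linear in $x\in E_v$, with relations $x_v\,d_vx=x\,d_vx_v$.
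- $\Omega_e$ is generated by symbols $dx$ of degree $1$, linear in $x\in E_e$, with relation $x_v\,dx_w=x_w\,dx_v$.
- $\Omega$ is the cokernel of
$$\iota_0\colon\bigoplus_e\Omega_e\to\bigoplus_v\Omega_v\oplus\bigoplus_{e\notin T}U\,d\gamma_e,\qquad dx\mapsto d_vx-d_wx+x\,d\gamma_e .$$
Here $e=vw$, the symbol $d\gamma_e$ has degree $0$, and $d\gamma_e=0$ for $e\in T$.

Let $\mathcal N\subset\Omega$ be the submodule generated by the $d\gamma_e$. By (7), $\Omega/\mathcal N$ is generated by a copy of $E$, with relations $x_v\,dx_w=x_w\,dx_v$. This is the standard presentation of $U_+$, so $\Omega/\mathcal N\cong U_+$.

Now let $R$ be $\Bbbk G$ or $\Bbbk G^{\rm ab}$, with augmentation ideal $I$, and put $\mathcal U=\bigoplus_j I^j/I^{j+1}$. By (6), there is an algebra map $U\to\mathcal U$ sending $x_v$ to $x_v$.

**Lemma 3.2.** *For each edge $vw$, the algebras $U$ and $\mathcal U$ are free right modules over the polynomial ring $\Bbbk[x_v,x_w]$. The map $\mathcal U\otimes_U\iota_0$ is injective, and*
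$$\operatorname{Hilb}(\mathcal U\otimes_U\Omega)=\bigl(g-(g-1)t^2\bigr)\operatorname{Hilb}\mathcal U .$$

*Proof.* Both algebras are connected graded Hopf algebras in which $x_v,x_w$ are commuting primitive elements. These elements generate a polynomial ring, as one sees by mapping to $\operatorname{Sym}(E\oplus\Bbbk^g)$. A connected graded Hopf algebra is free over any graded Hopf subalgebra [MM, Theorem 4.4]. This proves the first claim.

In particular, right multiplication by $x_v$ is injective. So the $m_v-1$ relations of $\mathcal U\otimes\Omega_v$ are independent over $\mathcal U$, as is the relation of $\mathcal U\otimes\Omega_e$. The Hilbert series of these two modules are therefore $m_vt-(m_v-1)t^2$ and $2t-t^2$, multiplied by $\operatorname{Hilb}\mathcal U$.

Let $\partial$ denote the maps from these modules to $\mathcal U$ which send $dx$ and $d_vx$ to $x$. On $\mathcal U\otimes\Omega_e$ the map $\partial$ is injective, by exactness of the Koszul complex of $x_v,x_w$.

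Suppose $(a_e)$ lies in the kernel of $\mathcal U\otimes\iota_0$. The coefficient of $d\gamma_e$ gives $\partial a_e=0$ for $e\notin T$. Applying $\partial$ to the vertex components shows that $(\partial a_e)$ is a $1$-cycle of $\Gamma$ with coefficients in $\mathcal U$. A cycle supported on a tree vanishes, so all $a_e$ are zero.

The formula now follows from $\sum m_v=2\,\#\text{edges}$ and $\#\text{edges}-\#\text{vertices}=g-1$. ∎

### 3.3 Two filtrations

Let $I_G$ be the augmentation ideal of $\Bbbk G$. Put $\mathfrak A=R\otimes_{\Bbbk G}I_G$ and $dc=1\otimes(c-1)$. Filter $\mathfrak A$ by $F^j=I^{j-1}\mathfrak A$ for $j\ge1$.

**Proposition 3.4.** *Let $\mathcal N'$ be the image of $\mathcal U\otimes_U\mathcal N$ in $\mathcal U\otimes_U\Omega$, with degrees raised by one. There is an exact sequence of graded $\mathcal U$-modules*
$$0\to\mathcal U\otimes_UU_+\to\operatorname{gr}_F\mathfrak A\to\mathcal N'\to0,$$
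*in which $1\otimes x_v$ maps to the class of $dz_v$. Consequently,*
$$\operatorname{Hilb}\operatorname{gr}_F\mathfrak A=(1-t)\operatorname{Hilb}(\mathcal U\otimes_UU_+)+t\bigl(g-(g-1)t^2\bigr)\operatorname{Hilb}\mathcal U.\tag{10}$$

*Proof.* We use the following elementary fact. Let $f$ be a filtered map between vector spaces with descending filtrations indexed by $j\ge0$. If $\operatorname{gr}f$ is injective, then $f$ is strict, and so $\operatorname{gr}\operatorname{coker}f=\operatorname{coker}\operatorname{gr}f$.

Put $\mathfrak A_v=R\otimes_{\Bbbk G_v}I_{G_v}$, and define $\mathfrak A_e$ similarly, using $\theta_v$. Filter these modules $I$-adically, with generators in degree $1$. By the Fox calculus, $\mathfrak A_v$ has $m_v$ generators and the $m_v-1$ relations
$$(z_v-1)\,dc-(c-1)\,dz_v,$$
where $c$ runs through a basis of $F_{m_v-1}$. We saw above that the initial forms of these relations are independent. Hence $\operatorname{gr}\mathfrak A_v=\mathcal U\otimes\Omega_v$. Likewise, $\operatorname{gr}\mathfrak A_e=\mathcal U\otimes\Omega_e$.

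The module $\mathfrak A$ represents cocycles on $G$ with values in $R$-modules. By (8), it is the cokernel of
$$\iota\colon\bigoplus_e\mathfrak A_e\to\bigoplus_v\mathfrak A_v\oplus\bigoplus_{e\notin T}R\,d\gamma_e,\qquad dc\mapsto d\theta_vc-\gamma_e\,d\theta_wc+(\theta_vc-1)\,d\gamma_e .$$
Give $d\gamma_e$ degree $0$, and let $W$ be the resulting quotient filtration on $\mathfrak A$. Then $\operatorname{gr}\iota=\mathcal U\otimes\iota_0$, which is injective by Lemma 3.2. Thus $\operatorname{gr}_W\mathfrak A=\mathcal U\otimes\Omega$.

By construction, $W^j\subset F^j$ for $j\ge1$, and
$$F^{j+1}=W^{j+1}+\sum_eI^j\,d\gamma_e\subset W^j\qquad(j\ge0).$$
So $\bigoplus F^{j+1}/W^{j+1}$ is the submodule of $\operatorname{gr}_W\mathfrak A$ generated by the $d\gamma_e$. The quotient is $\bigoplus W^j/F^{j+1}=\mathcal U\otimes_UU_+$. The desired sequence is the direct sum of the sequences
$$0\to W^j/F^{j+1}\to F^j/F^{j+1}\to F^j/W^j\to0 .$$
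Finally, $\operatorname{Hilb}\mathcal N'=t\bigl(\operatorname{Hilb}(\mathcal U\otimes\Omega)-\operatorname{Hilb}(\mathcal U\otimes U_+)\bigr)$, which gives (10). ∎

**Theorem 3.5.** *Let $\Bbbk$ be any field, and let $\mathcal U=\operatorname{gr}\Bbbk G$. Then $\mathcal U$ is a free right $U$-module, and*
$$\frac1{\operatorname{Hilb}\mathcal U}=\frac{1-t}{\operatorname{Hilb}U}-(g-1)\,t\,(1-t^2).$$
*In particular, (3) holds. Over $\mathbb Q$, moreover,*
$$\operatorname{gr}G\otimes\mathbb Q\cong\operatorname{Lie}(\mathcal N)\rtimes\mathfrak h,$$
*where $\operatorname{Lie}(\mathcal N)$ is the free Lie algebra on the $\mathfrak h$-module $\mathcal N$, with the degrees of $\mathcal N$ raised by one.*

*Proof.* Take $R=\Bbbk G$. Then $\operatorname{gr}_F\mathfrak A=\mathcal U_+$, and Proposition 3.4 says that the multiplication map $\mathcal U\otimes_UU_+\to\mathcal U$ is injective. Hence $\operatorname{Tor}_1^U(\mathcal U,\Bbbk)=0$, so the graded module $\mathcal U$ is free. Dividing (10) by $\operatorname{Hilb}\mathcal U$ gives
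$$1-\frac1{\operatorname{Hilb}\mathcal U}=(1-t)\Bigl(1-\frac1{\operatorname{Hilb}U}\Bigr)+gt-(g-1)t^3,$$
which is the stated formula.

Now let $\Bbbk=\mathbb Q$. By Quillen's theorem [Qu68], $\mathcal U$ is the enveloping algebra of $\mathfrak g=\operatorname{gr}G\otimes\mathbb Q$. So (3) follows from the Poincaré–Birkhoff–Witt (PBW) theorem.

The inclusion $M\to X$ induces a retraction $\mathfrak g\to\mathfrak h$. Let $\mathfrak n$ be its kernel. Then $\mathcal U=U(\mathfrak n)\otimes U$. On $\mathcal U/\mathcal UU_+=U(\mathfrak n)$, the ideal $\mathfrak n$ acts by left multiplication and $\mathfrak h$ acts by the adjoint action.

Proposition 3.4 gives an isomorphism of $\mathcal U$-modules
$$U(\mathfrak n)\otimes\mathcal N=\mathcal U\otimes_U\mathcal N\cong U(\mathfrak n)_+ .$$
It sends the $d\gamma_e$ into $\mathfrak n_1$, and hence embeds $\mathcal N$ as an $\mathfrak h$-submodule of $\mathfrak n$. Since multiplication $U(\mathfrak n)\otimes\mathcal N\to U(\mathfrak n)_+$ is bijective, $U(\mathfrak n)$ is the tensor algebra on $\mathcal N$. Thus $\mathfrak n=\operatorname{Lie}(\mathcal N)$. ∎

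**Theorem 3.6.** *The Chen ranks of $G$ are given by (5).*

*Proof.* Take $R=\mathbb QG^{\rm ab}$, and put $b=n+g$. The kernel of $\mathfrak A\to I$ is $B=(G'/G'')\otimes\mathbb Q$. By Massey [Ma], $\phi_j(G/G'')=\dim I^{j-2}B/I^{j-1}B$ for $j\ge 2$.

After $I$-adic completion, $\mathfrak A$ is a quotient of $\widehat R^{\,b}$, and the map to $\widehat R$ is the Koszul differential. The Koszul cycles $Z$ satisfy $Z\cap I^{j-1}\widehat R^{\,b}=I^{j-2}Z$. Thus $F$ induces on $\widehat B$ the filtration $I^{j-2}\widehat B$, and
$$\operatorname{Hilb}\operatorname{gr}_F\mathfrak A=\Theta_G+(1-t)^{-b}-1 .$$
The kernel of $\operatorname{Sym}(E)\otimes_UU_+\to\operatorname{Sym}(E)$ is $\mathfrak h'/\mathfrak h''$. Its Hilbert series is $\Theta_\pi$, since $\operatorname{gr}(\pi/\pi'')\otimes\mathbb Q\cong\mathfrak h/\mathfrak h''$ [PS04, Theorem 11.1]. Hence
$$\operatorname{Hilb}(\mathcal U\otimes_UU_+)=(1-t)^{-g}\bigl(\Theta_\pi+(1-t)^{-n}-1\bigr).$$
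Substituting both expressions in (10) yields (5). ∎

### 3.7 Torsion

Let $\mathfrak h_{\mathbb Z}$ be the Lie ring with the same presentation as $\mathfrak h$. To pass from group algebras to groups, we use a standard argument from the theory of dimension subgroups.

**Lemma 3.8.** *Let $H$ be a finitely generated group such that $\operatorname{gr}_iH$ has no $p$-torsion for $i<j$. Then the surjection $U(\operatorname{gr}H\otimes\mathbb F_p)\to\operatorname{gr}\mathbb F_pH$ is bijective in degrees at most $j$.*

*Proof.* Write $H=F/N$ with $F$ free of finite rank, and recall that $\operatorname{gr}\mathbb F_pF=U(\operatorname{gr}F\otimes\mathbb F_p)$. For $i\le j$, choose elements $r_\alpha\in N$ lifting a $\mathbb Z$-basis of $\ker(\operatorname{gr}_iF\to\operatorname{gr}_iH)$. Choose elements $f_\beta\in F$ lifting a basis of $\operatorname{gr}_iH\otimes\mathbb F_p$. Together, their initial forms span $\operatorname{gr}_iF\otimes\mathbb F_p$, and form a basis if $i<j$.

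Work modulo $I_F^{j+1}$. Let $\mu$ and $\nu$ denote ordered monomials in the $f_\beta-1$ and in the $r_\alpha-1$, respectively. The products $\mu\nu$ span $\mathbb F_pF$. Each element of $N$ is congruent to an ordered product of powers of the $r_\alpha$. So the kernel of the map to $\mathbb F_pH/I_H^{j+1}$ is spanned by the $\mu\nu$ with $\nu\ne1$.

No nontrivial combination of the $\mu$ of degree at most $j$ lies in this span. Indeed, consider such a relation. The PBW theorem for $\operatorname{gr}F\otimes\mathbb F_p$ successively kills all its coefficients in degrees below $j$. In degree $j$, project to $U(\operatorname{gr}H\otimes\mathbb F_p)$, where the $\mu$ are independent and the other terms vanish. ∎

**Corollary 3.9.** *The Lie ring $\operatorname{gr}G$ has $p$-torsion if and only if $\mathfrak h_{\mathbb Z}$ does. In that case the $p$-torsion first appears in the same degree, with the same number of cyclic summands.*

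*Proof.* Let $j$ be the first degree in which either has $p$-torsion. Subtract the formulas of Theorem 3.5 for $\mathbb F_p$ and $\mathbb Q$, and compare the coefficients of $t^j$ using Lemma 3.8. ∎

## 4 Holonomy Lie algebra and graded formality

In this section $\Bbbk=\mathbb Q$. Let $\alpha_1,\dots,\alpha_n$ be the basis of $A^1$ dual to $x_1,\dots,x_n$. Consider the complex
$$0\to U\to U\otimes A^1\to U\otimes A^2,\qquad u\otimes\alpha\mapsto\sum_jux_j\otimes\alpha\alpha_j .\tag{11}$$
Let $D$ be the cokernel of the last map, graded so that $A^2$ lies in degree $1$.

**Theorem 4.1.** *The holonomy Lie algebra of $M$ is $\operatorname{Lie}(D)\rtimes\mathfrak h$, and (4) holds.*

*Proof.* Let $y_k$ be a basis of $A^2$, and write $\alpha_i\alpha_j=\sum_k\mu_{ijk}y_k$. By [CS08, Lemma 7.9], the holonomy Lie algebra of $M$ is obtained from $\mathfrak h$ by adding generators $y_k$ and relations $\sum_{j,k}\mu_{ijk}[x_j,y_k]=0$. These are the defining relations of the module $D$, which gives the first claim. It follows that $\bar\Phi_G=(1-\operatorname{Hilb}D)/\operatorname{Hilb}U$.

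We claim that (11) is exact. The first map is injective because $U$ is a domain. View an element of $U\otimes A^1$ as a linear map $f\colon E\to U$. The dual of $A^2$ is the span of the $x_v\wedge x_w$ with $v\sim w$. So $f$ is a cocycle exactly when $f(x_v)x_w=f(x_w)x_v$ for every edge $e=vw$.

In that case, Lemma 3.2 provides $u_e\in U$ with $f(x_v)=u_ex_v$ and $f(x_w)=u_ex_w$. Adjacent edges give the same element $u_e$, and $\Gamma$ is connected. Hence $f$ is a coboundary.

Therefore $\operatorname{Hilb}D=(gt-nt^2+t^3)\operatorname{Hilb}U$, and (4) follows. ∎

**Corollary 4.2.** *For any line arrangement, $G$ is graded-formal if and only if $H^*(X;\mathbb Q)$ is a Koszul algebra.*

*Proof.* For a pencil, $G$ is free and both conditions hold. Otherwise, (3) and (4) give
$$\Phi_G-\bar\Phi_G=t\,(1-nt+gt^2-\Phi_\pi).$$
The holonomy Lie algebra surjects onto $\operatorname{gr}G\otimes\mathbb Q$. So $G$ is graded-formal if and only if $1/\operatorname{Hilb}U=1-nt+gt^2$.

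This identity holds if $A$ is Koszul. Conversely, it forces the first map in the exact sequence
$$U\otimes(A^2)^*\to U\otimes E\to U\to\mathbb Q\to0$$
to be injective. Then $U$ is Koszul, and its quadratic dual has Hilbert series $1+nt+gt^2$. That dual surjects onto $A$, so it equals $A$. ∎

Supersolvable arrangements satisfy the Koszul condition [SY]. By recent work of Le, Lowen and McCullough [LLM], so do some line arrangements which are not supersolvable.

**Example 4.3.** For four lines in general position, $\Phi_\pi=(1-t)^3$ and $g=3$. Thus
$$\Phi_G=1-6t+6t^2-2t^3+t^4,\qquad\bar\Phi_G=1-6t+6t^2-2t^3 .$$
The corresponding ranks begin $6,9,36,131,528$ and $6,9,36,132,534$. They agree with the values computed in [CS08, Example 9.3].

## 5 Cohomology jumping loci

Recall that $V^i_d(M)$ is the set of characters $\rho\colon G\to\mathbb C^*$ with $\dim H^i(M;\mathbb C_\rho)\ge d$. Given $\rho$, put $t_v=\rho(z_v)$ and $s_{vw}=\rho(\gamma_{vw})$.

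Let $\Gamma_\rho$ be the subgraph induced on the vertices with $t_v=1$, and let $e_\rho$ be its number of edges. For $v\in\Gamma_\rho$, let $k_v$ be the number of neighbors of $v$ outside $\Gamma_\rho$. By (6), $k_v\ne1$.

Call $v$ *inner* if $k_v=0$, and let $i_\rho$ be the number of inner vertices. Let $Q_\rho$ be the matrix indexed by the inner vertices, with diagonal entries $\kappa_v$, entries $s_{vw}$ for $v\sim w$, and zeros elsewhere. Twisted intersection matrices of this kind were used by Artal Bartolo [Ar] to study characters of the complement.

**Proposition 5.1.** *For every character $\rho\ne1$,*
$$\dim H^1(M;\mathbb C_\rho)=e_\rho-i_\rho+\sum_{v\in\Gamma_\rho,\ k_v>0}(k_v-2)+\dim\ker Q_\rho .$$

*Proof.* Vertex and edge groups outside $\Gamma_\rho$ have no cohomology with coefficients in $\mathbb C_\rho$. By the Mayer–Vietoris sequence, the left side equals $e_\rho-i_\rho$ plus the dimension of the kernel of $\bigoplus H^1(G_v)\to\bigoplus H^1(G_e)$.

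Put $c_v=\delta_v(z_v)$. The kernel is defined by the equations $\delta_v(z_{vw})=s_{vw}c_w$, for all ordered pairs $v\sim w$ in $\Gamma_\rho$.

If $v$ is not inner, the commutator relations force $c_v=0$. The remaining $k_v$ values of $\delta_v$ satisfy one linear equation and are taken modulo one coboundary. They contribute $k_v-2$. At the inner vertices, the product relations in (6) say that $Q_\rho c=0$. ∎

**Example 5.2.** Take four lines in general position, with $T$ the star of $\ell_0$. If $t\ne1$, the dimension is $1$ when some $t_i=1$, and $0$ otherwise.

If $t=1$ and $s\ne1$, the dimension is $2+\dim\ker Q_\rho$. This kernel has dimension at most $1$, and
$$\det Q_\rho=(s_{12}-1)(s_{23}-1)(s_{31}-1)\bigl(1-(s_{12}s_{23}s_{31})^{-1}\bigr).$$
So every $V^1_d(M)$ is a union of subtori. Even so, we will see that $M$ has no finite model.

## 6 Finite models

Here all fields have characteristic zero. We show that the Alexander invariant of $G$, viewed as a family of modules parametrized by the values of the $\gamma_e$, is not a constant family.

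### 6.1 Moduli of Alexander invariants

Call a vertex $v$ *good* if $m_v\ge3$ and, for every $u\ne v$, the classes $x_u,x_v$ are independent and their span does not contain $E_u$. In particular, every neighbor of a good vertex has degree at least $3$.

**Lemma 6.2.** *If $\mathcal A$ is irreducible, then $\Gamma$ has a cycle of good vertices.*

*Proof.* Two classes $x_u,x_v$ with $u\neq v$ are dependent only if $u$ and $v$ are complementary sets. Since $\mathcal A$ is not a near-pencil, both must then be points. For the same reason, a vertex of degree $2$ is a line joining two point vertices whose union is $\{0,\dots,n\}$. So all vertices are good, unless two point vertices $p,q$ cover $\{0,\dots,n\}$.

In that case, choose two lines from $p\setminus q$ and two from $q\setminus p$. They form a $4$-cycle of vertices of degree at least $3$. The only possible vertex $u$ of degree $2$ is the line $pq$, and then $E_u=\langle x_p,x_q\rangle$. This plane contains the class of none of the four lines, so all four are good. ∎

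Let $K$ be a field, take $E$ over $K$, and let $P$ be the completed symmetric algebra of $E$, with maximal ideal $\mathfrak p$. Given $s\in(K^*)^g$, let $G$ act on $P$ by
$$z_v\mapsto t_v=\exp(x_v),\qquad\gamma_{vw}\mapsto s_{vw}.$$
Put $B_s=\ker(P\otimes_{KG}I_G\to P)$. The *monodromy* of $s$ around an oriented cycle is the product of the $s_{vw}$ along it. Call $s$ *generic* if no simple cycle has monodromy $1$.

**Proposition 6.3.** *If $s,s'$ are generic and $B_s\cong B_{s'}$ as $P$-modules, then $s$ and $s'$ have the same monodromy around every cycle of good vertices.*

*Proof.* Since $s\ne1$, the map $P\otimes I_G\to P$ is a split surjection. Hence $\operatorname{Hom}_P(B_s,N)=H^1(G;N)$, naturally in the $P$-module $N$. Fix a good vertex $v$. Put $P_v=P/(x_v)$ and $\bar E_v=E_v/\langle x_v\rangle$.

*Step 1: edge classes.* Take $N=P/\mathfrak p=K$. Let $\varepsilon_{vw}\in\operatorname{Hom}(B_s,K)$ be the class of the solution of (8) with all $\delta_u=0$, with $n_{vw}=1$, and with $n=0$ on the other edges. Then
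$$\varepsilon_{wv}=-s_{vw}\,\varepsilon_{vw},\qquad\sum_{w\sim v}\varepsilon_{vw}=0 .\tag{12}$$
By (7), the rule $x_w\mapsto\varepsilon_{vw}$ defines a linear map $\varepsilon_v\colon\bar E_v\to\operatorname{Hom}(B_s,K)$.

This map is injective. Indeed, suppose $\sum\lambda_w\varepsilon_{vw}$ is a trivial solution (9). Then $f_u=s_{uw}f_w$ on all edges of $\Gamma\setminus v$. All degrees in $\Gamma\setminus v$ are at least $2$, so each component contains a cycle. By genericity, $f_u=0$ for $u\neq v$. Hence the $\lambda_w$ are all equal.

*Step 2: generators of $\operatorname{Hom}(B_s,P_v)$.* For $u\ne v$ we have $H^1(G_u;P_v)=0$. To see this, note that a cocycle satisfies $(t_u-1)\delta(c)=(c-1)\delta(z_u)$ for all $c\in G_u$. Since $v$ is good, $t_u-1$ is a prime of $P_v$ which fails to divide $c-1$ for some $c$. So $\delta(z_u)=(t_u-1)f$ for some $f$, and $\delta$ is the coboundary of $f$.

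Thus every class in $H^1(G;P_v)$ is represented by a solution of (8) with $\delta_u=0$ for all $u\ne v$. For such a solution, (8) says that $n=0$ on the edges not containing $v$, that $\delta_v(z_v)=0$, and that $\delta_v(z_{vw})=(1-t_w)n_{vw}$. The only remaining condition is the product relation at $v$:
$$\sum_{w\sim v}\xi_w\,n_{vw}=0,\qquad \xi_w=(t_w-1)\prod_{w'<w}t_{w'} .$$
Here the neighbors of $v$ are ordered as in (6).

In $P_v$ we have $\sum\xi_w=0$, and $\xi_w$ has linear term $x_w$. So any $m_v-1$ of the $\xi_w$ form a regular sequence. The solutions are therefore generated by the constant solution, which is trivial, and by the Koszul solutions $n_{vw}=\xi_{w'}$, $n_{vw'}=-\xi_w$.

It follows that every homomorphism $B_s\to P_v$ has image in $\mathfrak pP_v$. The reductions of these homomorphisms modulo $\mathfrak p^2$ form the subspace
$$\Lambda_v=\langle\varepsilon_{vw}\otimes x_{w'}-\varepsilon_{vw'}\otimes x_w\rangle=(\varepsilon_v\otimes1)\bigl({\textstyle\bigwedge^2}\bar E_v\bigr)$$
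of $\operatorname{Hom}(B_s,K)\otimes E/\langle x_v\rangle$.

*Step 3: comparison.* Use the given isomorphism to identify $B_s$ with $B_{s'}$, and mark the objects attached to $s'$ with primes. By Step 2, $\Lambda_v=\Lambda'_v$. Since $\dim\bar E_v\ge2$, contracting the second factor shows that $\varepsilon_v$ and $\varepsilon'_v$ have the same image. So $\varepsilon'_v=\varepsilon_v\circ\psi$ for an automorphism $\psi$ of $\bar E_v$ such that $\psi\otimes1$ preserves $\bigwedge^2\bar E_v$.

The last condition means that $\psi(a)\,b=\psi(b)\,a$ in $\operatorname{Sym}^2\bar E_v$ for all $a,b$. By unique factorization, $\psi$ is a scalar $\lambda_v\neq0$.

If $v\sim w$ are both good, (12) now gives $s'_{vw}/s_{vw}=\lambda_w/\lambda_v$. Multiplying around a cycle completes the proof. ∎

### 6.4 Existence of finite models

A *$1$-finite $1$-model* of a space is a connected cdga, finite-dimensional in degree $1$, which has the same $1$-minimal model as the space. A finite-dimensional model $C$ yields one: replace $C^0$ by the scalars and $C^1$ by a complement of $dC^0$.

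Papadima and Suciu [PS19] proved that a space with finitely generated fundamental group has a $1$-finite $1$-model if and only if its Malcev Lie algebra is the lower central series completion of a finitely presented Lie algebra.

**Theorem 6.5.** *Let $\mathcal A$ be an irreducible line arrangement. Then the Malcev Lie algebra of $G$ over $\Bbbk$ is not the lower central series completion of a finitely generated Lie algebra. Consequently, $G$ is not filtered-formal, and $M$ has no $1$-finite $1$-model.*

*Proof.* Suppose it is the completion of a finitely generated Lie algebra $L$. Then $\Bbbk G$ and $U(L)$ have isomorphic completions as Hopf algebras [Qu69, Appendix A]. Identify $L^{\rm ab}$ with $H_1(G;\Bbbk)$, and write $S=\operatorname{Sym}(L^{\rm ab})=\Bbbk[x,y]$, where $y_e$ is the class of $\gamma_e$. On completed abelianizations, the isomorphism sends $z_v$ to $\exp(x_v)$ and $\gamma_e$ to $\exp(y_e)$.

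For an algebra with augmentation ideal $I$ and commutator ideal $J$, consider the module $I/JI$ with its map to $I/J$. The completion of this pair depends only on the completed algebra. For our two algebras, the modules are
$$\Bbbk G^{\rm ab}\otimes_{\Bbbk G}I_G\qquad\text{and}\qquad\mathfrak A_L=S\otimes_{U(L)}U(L)_+ .$$
Both are finitely generated over Noetherian rings. So they become isomorphic over $\Bbbk[[x,y]]$, compatibly with their maps to this ring.

Let $K$ be an algebraic closure of the fraction field of $\Bbbk[[y]]$, and put $s_e=\exp(y_e)\in K$. Extending scalars to $P=K[[x]]$ gives
$$B_s\cong\ker(P\otimes_S\mathfrak A_L\to P).\tag{13}$$

By Lemma 6.2, there is a cycle of good vertices. Choose an edge $e_0\notin T$ on it. The $s_e$ are algebraically independent over $\Bbbk(y)$. So $K$ has an automorphism $\sigma$ which fixes $\Bbbk(y)$, doubles $s_{e_0}$, and fixes the other $s_e$.

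Let $\sigma$ act on the coefficients of $P$. It fixes $S$, so twisting by $\sigma$ preserves the right side of (13) up to isomorphism. It turns the left side into $B_{\sigma(s)}$. Hence $B_s\cong B_{\sigma(s)}$.

Both $s$ and $\sigma(s)$ are generic, but their monodromies around the chosen cycle differ by a factor $2^{\pm1}$. This contradicts Proposition 6.3. ∎

This phenomenon is confined to the plane.

**Proposition 6.6.** *The boundary manifold of any arrangement in $\mathbb{CP}^m$, $m\ge3$, has a finite-dimensional model over $\mathbb C$.*

*Proof.* Durfee and Hain [DH] construct a multiplicative mixed Hodge complex for $M$, for which $H^k(X)\to H^k(M)\to H_c^{k+1}(X)$ is an exact sequence of mixed Hodge structures. After décalage of the weight filtration [De], this is a cdga model $\mathcal K$ with multiplicative filtrations $W,F$ such that $H^*(F^p\cap W_q)=F^p\cap W_q\,H^*(M)$.

Since $H^k(X)$ has type $(k,k)$, only the types $(p,p)$ with $0\le p\le m$ occur in $H^*(M)$. Hence the map $\bigoplus_{p\ge0}F^p\cap W_{2p}\to\mathcal K$ is a quasi-isomorphism of cdgas. Its source carries an extra grading by $p$, which we call weight. So the minimal model $\bigwedge V$ of $M$ has a grading by non-negative weights.

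As $m\ge3$, the group $H^1(M)=H^1(X)$ has weight $1$. It follows that $V^1$ has positive weights, because the first generator of degree $1$ and weight $0$ would be closed.

Let $V^j_p$ be the part of $V^j$ of weight $p$. By minimality, the kernel of $d$ on $V^j_p$ embeds in $H^j(M)$. Its image involves only generators of degree less than $j$ and weight at most $p$, or of degree $j$ and weight less than $p$. By induction, each $V^j_p$ is finite-dimensional.

Divide $\bigwedge V$ by the acyclic ideal of elements of weight greater than $m$. The result is finite-dimensional in each degree. Now divide by the acyclic ideal consisting of all degrees above $2m-1$ and a complement of the cocycles in degree $2m-1$. ∎

Together with Theorem 7.6 below, these results prove (2).

## 7 Formality

In this section we decide formality in all dimensions. We begin with an explicit obstruction in the plane.

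### 7.1 Massey products

We use Dwyer's criterion [Dw]. For $a,b,c\in H^1(G;\Bbbk)$, the product $ab$ vanishes if and only if there is a unipotent upper triangular representation of $G$ with superdiagonal $(a,b)$. Likewise, $\langle a,b,c\rangle$ contains $0$ if and only if there is one with superdiagonal $(a,b,c)$. This applies to $M$, which is aspherical [CS06].

**Proposition 7.2.** *If $\mathcal A$ is an irreducible line arrangement and $\Bbbk$ is infinite, there are classes $a,\eta\in H^1(M;\Bbbk)$ such that $\langle a,a,\eta\rangle$ is defined and does not contain $0$.*

*Proof.* Choose $a$ vanishing on the $\gamma_e$, with $a_v=a(z_v)\ne0$ for all $v$. Since $a$ is pulled back from a torus, $a^2=0$. Let $\eta$ vanish on the $z_v$, and write $\eta_{vw}=\eta(\gamma_{vw})$.

In a representation with superdiagonal $(a,\eta)$, let $q_v$ be the corner entry of $z_v$. The corner entry of $z_{vw}$ is then $q_w-a_w\eta_{vw}$. So the relations (6) amount to
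$$\kappa_vq_v+\sum_{w\sim v}q_w=\sum_{w\sim v}a_w\eta_{vw}.$$
By (7), this system is solvable exactly when $\sum_{v}\sum_{w\sim v}a_w\eta_{vw}\,x_v=0$ in $E$. That element always lies in the hyperplane $\ker a$, because $\eta_{wv}=-\eta_{vw}$.

Thus the classes $\eta$ with $a\eta=0$ form a space of dimension at least $g-n+1=\chi(X)$. This number is positive for an irreducible line arrangement [Cr]. Fix such a class $\eta\ne0$.

Suppose there is a representation with superdiagonal $(a,a,\eta)$, and let $q_v$ now be the $(2,4)$-entry of $z_v$. The $(1,4)$-entry of the relation $z_vz_{vw}=z_{vw}z_v$ gives $a_v(q_w-a_w\eta_{vw})=a_wq_v$. That is,
$$\eta_{vw}=q_w/a_w-q_v/a_v .$$
Since $\eta$ vanishes on $T$, the function $q_v/a_v$ is constant. So $\eta=0$, a contradiction. ∎

### 7.3 Doubles

Square-zero models for boundaries of high-dimensional thickenings go back to Lambrechts [La]. For doubles, the reflection lets us reach the dimensions we need.

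**Lemma 7.4.** *Let $Y$ be a compact, connected, oriented smooth manifold of dimension $k\ge3$, with nonempty boundary. If $Y$ is formal and $H^i(Y;\mathbb Q)=0$ for $i>k/2$, then the double $DY$ is formal.*

*Proof.* We may work over $\mathbb R$. The reflection splits the de Rham algebra of $DY$ as $C=C^+\oplus C^-$, where $C^+$ is a model for $Y$. Write $H=H^+\oplus H^-$ for the cohomology.

The reflection reverses orientation. So integration gives a quasi-isomorphism of $C^+$-modules $C^-\to(C^+)^\vee[-k]$. In particular, $H^-$ lies in degrees at least $k/2$.

Let $C'=C^+\ltimes C^-$ be the cdga obtained from $C$ by declaring $C^-\cdot C^-=0$. A quasi-isomorphism of cdgas $C_1\to C_2$ induces quasi-isomorphisms
$$C_1\ltimes C_1^\vee[-k]\leftarrow C_1\ltimes C_2^\vee[-k]\to C_2\ltimes C_2^\vee[-k],$$
where we allow negative degrees. Since $C^+$ is formal, it follows that $C'$ is formal.

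Transfer both products to $H$, using the Hodge decomposition for one invariant metric. This gives two minimal $C_\infty$-structures, equivalent to $C$ and $C'$ respectively [CG]. Their operations are equivariant and are given by sums over binary trees. Those of arity at least $3$ vanish when an input is the unit.

The two structures agree when at most one input lies in $H^-$, since then no product of two elements of $C^-$ occurs. Suppose that all $r$ inputs have positive degree and that $j\ge2$ of them lie in $H^-$. The output then has degree at least
$$jk/2+(r-j)+(2-r)=j(k/2-1)+2 .$$
If $j=2$, the output lies in $H^+$ and has degree at least $k$. If $j\ge3$, its degree is at least $3k/2-1>k$. In either case it vanishes.

So the two structures coincide, and $C$ is formal. ∎

### 7.5 Formality of boundary manifolds

Let $\mathcal R^i_1(M)$ be the set of $a\in H^1(M;\mathbb C)$ for which the complex $(H^*(M;\mathbb C),a\,\cdot)$ has nonzero cohomology in degree $i$.

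A space is *$q$-formal* if its algebra of forms is joined to its cohomology ring by cdga maps which induce isomorphisms in cohomology up to degree $q$ and injections in degree $q+1$. For a $q$-formal finite complex and $i\le q$, the tangent cone to $V^i_1$ at $1$ equals $\mathcal R^i_1$, by Dimca and Papadima [DP].

**Theorem 7.6.** *Let $\mathcal A$ be a nonempty arrangement in $\mathbb{CP}^m$, $m\ge2$, with boundary manifold $M$. The following conditions are equivalent.*

1. *$M$ is formal.*
2. *$M$ is $(m-1)$-formal.*
3. *The tangent cone to $V^{m-1}_1(M)$ at $1$ is $\mathcal R^{m-1}_1(M)$.*
4. *$\mathcal A$ is reducible.*

*If they fail, the cochain algebra $C^*(M;\Bbbk)$ is not formal for any field $\Bbbk$.*

*Proof.* Formality of cochains survives extension of scalars, so in the last assertion we may assume that $\Bbbk$ is infinite. For $m=2$, the equivalence is [CS08, Theorem 9.7], and the last assertion follows from Proposition 7.2. Assume $m\ge3$, so that $G=\pi$.

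The implication (1)⇒(2) is clear, and (2)⇒(3) is the theorem of Dimca and Papadima.

(3)⇒(4). Suppose $\mathcal A$ is irreducible. Then the hyperplanes have no common point, and $\chi(X)\ne0$ by Crapo's theorem [Cr].

Let $j\colon X\to\bar X$ be the normal crossings compactification obtained by blowing up all intersections $F$ of hyperplanes. The meridian of the divisor over $F$ has class $x_F=\sum_{H\supset F}x_H$. This class is nonzero in $H_1(X;\Bbbk)$ for every field $\Bbbk$.

Let $\mathcal L$ be a rank one local system, over any field, with nontrivial monodromy along every $x_F$. The stalks of $Rj_*\mathcal L$ at boundary points are cohomology groups of tori with nontrivial characters, so they vanish. Hence $H^*_c(X;\mathcal L)\to H^*(X;\mathcal L)$ is an isomorphism, and
$$H^*(M;\mathcal L)=0 .\tag{14}$$
Thus $V_1^{m-1}(M)$ is a proper subvariety of the character torus, and its tangent cone is a proper subset of $H^1(M;\mathbb C)$.

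For generic $a\in A^1$, the cohomology of $(A,a)$ is concentrated in degree $m$ [Yu]. Since $\chi(X)\ne0$, we get $A^m/aA^{m-1}\ne0$ for generic $a$, and hence for all $a$.

By [CS06, Theorem 4.2], the complex $(H^*(M),a)$ is the direct sum of $(A,a)$ and its shifted dual. The dual has cohomology $(A^m/aA^{m-1})^*$ in degree $m-1$. So $\mathcal R_1^{m-1}(M)=H^1(M;\mathbb C)$, and condition (3) fails.

(4)⇒(1). If one of $Q_1,Q_2$ is constant, then $X\cong X'\times\mathbb C$, with $X'$ an arrangement complement in $\mathbb{CP}^{m-1}$. Otherwise $X\cong X'\times\mathbb C^*$, where $X'$ is the product of the projective complements defined by $Q_1$ and $Q_2$.

In both cases $X'$ is formal and has no cohomology above degree $m-1$. It is the interior of a compact oriented manifold $Y$ of dimension $2m-2\ge4$.

Compact manifolds with homeomorphic interiors have homotopy equivalent boundaries. So $M$ is homotopy equivalent to $D(Y\times[0,1])$ in the first case, and to $DY\times S^1$ in the second. Both are formal by Lemma 7.4.

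For the last assertion, let $\mathcal A$ be irreducible, and choose $a\in H^1(M;\Bbbk)$ with $a(x_F)\ne0$ for all $F$. Suppose $C=C^*(M;\Bbbk)$ is formal. Then there is an $A_\infty$-quasi-isomorphism $f\colon H=H^*(M;\Bbbk)\to C$ inducing the identity.

Since $a^2=0$, the element $\tau a\in H[[\tau]]$ is a Maurer–Cartan element. Its image $\alpha=\sum_r\pm\tau^rf_r(a,\dots,a)$ satisfies $d\alpha+\alpha\cup\alpha=0$. This says that $1+\alpha$ is a multiplicative cocycle. It therefore defines a character $\rho\colon G\to1+\tau\Bbbk[[\tau]]$ with $\rho\equiv1+\tau a\pmod{\tau^2}$.

Twisting $f$ gives a chain map $(H[[\tau]],\tau a)\to(C[[\tau]],d+\alpha)$. It is a quasi-isomorphism modulo $\tau$, and so is a quasi-isomorphism. After inverting $\tau$, we obtain
$$H^*(H,a)\otimes\Bbbk((\tau))\cong H^*\bigl(M;\Bbbk((\tau))_\rho\bigr).$$
The right side vanishes by (14). The left side does not, because its summand $(A,a)$ has Euler characteristic $\chi(X)\ne0$. This contradiction completes the proof. ∎

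## References

[Ar] E. Artal Bartolo, *Topology of arrangements and position of singularities*, Ann. Fac. Sci. Toulouse Math. 23 (2014).

[BW] N. Budur, B. Wang, *Cohomology jump loci of quasi-compact Kähler manifolds*, Pure Appl. Math. Q. 16 (2020).

[CG] X. Z. Cheng, E. Getzler, *Transferring homotopy commutative algebraic structures*, J. Pure Appl. Algebra 212 (2008).

[CS06] D. C. Cohen, A. I. Suciu, *Boundary manifolds of projective hypersurfaces*, Adv. Math. 206 (2006), 538–566.

[CS08] D. C. Cohen, A. I. Suciu, *The boundary manifold of a complex line arrangement*, Geom. Topol. Monogr. 13 (2008), 105–146.

[Cr] H. Crapo, *A higher invariant for matroids*, J. Combin. Theory 2 (1967).

[De] P. Deligne, *Théorie de Hodge II, III*, Publ. Math. IHÉS 40 (1971) and 44 (1974).

[DP] A. Dimca, S. Papadima, *Non-abelian cohomology jump loci from an analytic viewpoint*, Commun. Contemp. Math. 16 (2014).

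[DH] A. Durfee, R. Hain, *Mixed Hodge structures on the homotopy of links*, Math. Ann. 280 (1988).

[Dw] W. Dwyer, *Homology, Massey products and maps between groups*, J. Pure Appl. Algebra 6 (1975).

[Ko] T. Kohno, *On the holonomy Lie algebra and the nilpotent completion of the fundamental group of the complement of hypersurfaces*, Nagoya Math. J. 92 (1983).

[La] P. Lambrechts, *Cochain model for thickenings and its application to rational LS-category*, Manuscripta Math. 103 (2000).

[LLM] T. Le, C. Lowen, J. McCullough, *Koszul Orlik–Solomon algebras from non-supersolvable arrangements*, arXiv:2609.03836.

[Ma] W. S. Massey, *Completion of link modules*, Duke Math. J. 47 (1980).

[MM] J. Milnor, J. Moore, *On the structure of Hopf algebras*, Ann. of Math. 81 (1965).

[PS04] S. Papadima, A. I. Suciu, *Chen Lie algebras*, Int. Math. Res. Not. (2004), 1057–1086.

[PS19] S. Papadima, A. I. Suciu, *Infinitesimal finiteness obstructions*, J. London Math. Soc. 99 (2019); arXiv:1711.07085.

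[Qu68] D. Quillen, *On the associated graded ring of a group ring*, J. Algebra 10 (1968).

[Qu69] D. Quillen, *Rational homotopy theory*, Ann. of Math. 90 (1969).

[SY] B. Shelton, S. Yuzvinsky, *Koszul algebras from graphs and hyperplane arrangements*, J. London Math. Soc. 56 (1997).

[Su01] A. I. Suciu, *Fundamental groups of line arrangements: enumerative aspects*, Contemp. Math. 276 (2001); arXiv:math/0010105.

[Su22] A. I. Suciu, *Cohomology jump loci of 3-manifolds*, Manuscripta Math. 167 (2022); arXiv:1901.01419.

[SW] A. I. Suciu, H. Wang, *Formality properties of finitely generated groups and Lie algebras*, Forum Math. 31 (2019).

[We] E. Westlund, *The boundary manifold of an arrangement*, PhD thesis, University of Wisconsin, Madison.

[Yu] S. Yuzvinsky, *Cohomology of the Brieskorn–Orlik–Solomon algebras*, Comm. Algebra 23 (1995).
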